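# The Stability Boundary for a Vortex Pinned in a Cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which pairs of small bumps on the wall of a stationary convex container can hold a superfluid vortex. In the Gross–Pitaevskii model with a thin core, the answer is one inequality at each end of the vortex, involving only the size of the bump and its steepest slope. We prove that round bumps hold a stable vortex when the inequality is strict. When it is reversed, the vortex cannot even be stationary, whatever the profile of the bump. For a cylinder this gives the stability boundary in closed form.

A quantized vortex in helium has a core about an angstrom wide, so any real wall is rough enough to catch it. Pinned vortices outlast the rotation that created them, and they damp small oscillators. Yet our knowledge of which lines a pair of pinning sites can hold comes from simulation. Schwarz found numerically that the flow needed to free a vortex from a hemispherical bump grows as the logarithm of its radius [1]. Models of rough walls release a vortex at a critical tilt, whose value is put in by hand [2]. Zieve and Donev [3] simulated a filament pinned at two points on the wall of a cylinder. They found it stable only if it spans much of the cell and is far from vertical, and concluded that this holds regardless of the details of the pinning site.

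Here we find the stability boundary exactly in the thin-core limit. Let $a$ be the core radius, $b$ the bump radius and $R_c$ the container radius. Let $\tan\beta$ be the steepest slope of the bump, and $\alpha$ the angle between the wall normal and the chord joining the pins. The condition for pinning is

$$\sin\alpha<\gamma\sin\beta,\qquad \gamma=\frac{\ln(b/a)}{\ln(R_c/a)}.\tag{1}$$

In a cylinder, let the pins differ in azimuth by $\theta$, and let the chord make an angle $\psi$ with the horizontal. Then (1) reads

$$\sin(\theta/2)\cos\psi>\sqrt{1-\gamma^2\sin^2\beta}.\tag{2}$$

Vertical vortices are never held. Every other chord can be held by suitable bumps that are vanishingly small compared with the cell.

## I. Pinned configurations

We measure lengths in units of $R_c$ and write $\varepsilon=a/R_c$, $L=\ln(1/\varepsilon)$ and $L_r=\ln(r/\varepsilon)$. The energy of the complex order parameter $u$ in a region $U$ of the fluid is

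$$E(u;U)=\int_U e\,dx,\qquad e=\tfrac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2}.$$

Stationary states satisfy

$$-\varepsilon^2\Delta u=(1-|u|^2)u,\qquad \partial_nu=0\ \text{ on the wall},\tag{3}$$

where $n$ is the normal pointing into the fluid. The maximum principle gives $|u|\le1$. The current $j=\operatorname{Im}(\bar u\nabla u)$ is divergence free and tangent to the wall, as in filament models. A straight vortex has energy about $\pi L_r$ per unit length within distance $r$ of its core.

The container $\Omega$ is smooth, bounded and convex; for a cylinder we round the rims. The pinning sites $p_1,p_2$ lie on its wall. At either site we use coordinates $x=(x',x_3)$, with $x_3$ along the inward normal, and the subscript $\parallel$ denotes the first two components. The smooth wall $x_3=w(x')$ is replaced near the site by

$$x_3=w(x')+b\,h(x'/b).$$

Here $h$ is smooth and supported in the unit disc, and $\tan\beta=\max|\nabla h|$. We let $\varepsilon\to0$ and $b\to0$, with $L_b/L\to\gamma\in[0,1]$.

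We call a bump *round* if $h$ is a nonincreasing function of $|x'|$ whose slope rises strictly from $0$ to $\tan\beta$ on a central cap. A hemisphere with a smoothed foot is round, with $\beta$ close to $\pi/2$.

A family of solutions is a *vortex pinned at $p_1$ and $p_2$* if $e\,dx/\pi L$ converges weakly to arc length on the chord $p_1p_2$. At each end, $t$ is the unit vector along the chord pointing away from the pin, so $|t_\parallel|=\sin\alpha$.

Before the proofs, we give the heuristic picture behind (1). At distance $r$ from the pin the vortex has tension $\pi L_r$. The smooth part of the wall exerts no tangential force, so $L_r\sin\alpha(r)$ is independent of $r$. The vortex therefore leans more and more as it nears the bump. It must finally meet the bump at a right angle, which requires $\alpha(b)<\beta$. A similar role for the obstacle size in the logarithm is known for dislocations [4].

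Earlier rigorous work concerns fixed containers. A convex one has no stable nonconstant solution of (3) [5], and vortex lines in the limit $\varepsilon\to0$ obey a free boundary condition at the wall [6,7]. Montero, Sternberg and Ziemer [8] constructed stable vortices in nonconvex containers, along segments normal to the wall at both ends. Our existence proof uses constrained minimization, as theirs does, following Kohn and Sternberg [9]. The new difficulty is that the pinning energy is of order $bL$, far below the error in the usual energy asymptotics. The vortex must instead be controlled on every scale between $b$ and $1$.

## II. Analytical considerations

We begin with exact force balances. The stress $T_{ik}=e\,\delta_{ik}-\operatorname{Re}(\partial_i\bar u\,\partial_ku)$ satisfies $-eI\le T\le eI$ and $\operatorname{tr}T\ge e$. For a solution of (3), $\operatorname{div}T=0$ in the fluid and $Tn=en$ on the wall. Hence, for any vector field $X$,

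$$\int T:\nabla X\,dx=-\int_{\rm wall}e\,X\cdot n\,dS.\tag{4}$$

Put the origin within $O(b)$ of a pin, and let $\nu=x/|x|$. Fix a smooth nonincreasing $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define the transmitted force and the energy ratio by

$$F(r)=-\frac1r\int\zeta'(|x|/r)\,T\nu\,dx,\qquad \Theta(r)=\frac{E(u;B_r)}{\pi rL_r}.$$

For a solution, (4) gives $F(r)=\int_{\rm wall}\zeta(|x|/r)\,e\,n\,dS$. Since $e\ge0$, the slope of the wall limits the direction of this force:

$$|F_\parallel(r)|\le(\tan\beta+Cr)\,F_3(r).\tag{5}$$

Off the bump, $|n_\parallel|\le C|x|\,n_3$. So for $Cb\le r\le r_1$, with $r_1$ small,

$$|F_\parallel(r_1)-F_\parallel(r)|\le Cr_1\,[F_3(r_1)-F_3(r)].\tag{6}$$

This last inequality needs (3) only in the shell $r\le|x|\le2r_1$.

We next define the *limit at scale $s$*, where $s$ may depend on $\varepsilon$. Rescale $x$ by $s$, which replaces $\varepsilon$ by $\varepsilon/s$, and pass to a subsequence. In the rescaled variables, write

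$$\frac{e\,dx}{\pi L_s}\rightharpoonup\mu,\qquad \frac{T\,dx}{\pi L_s}\rightharpoonup A\mu,\qquad \frac{j}{\sqrt{L_s}}\rightharpoonup v.$$

These measures may charge the wall. The symmetric matrix $A$ satisfies $A\le I$ and $\operatorname{tr}A\ge1$. When $s\to0$ and $b/s$ is bounded, the limiting wall is a plane outside some ball.

We use four published results, each for locally bounded rescaled energy.

**(K1)** [10,11] For arbitrary $u$, $\operatorname{curl}j/2\pi$ converges along a subsequence to an integer-multiplicity current $\Gamma$, with no boundary inside the fluid and with $|\Gamma|\le\mu$. It is a sum of oriented simple curves whose lengths add up to its mass. Each curve is closed or runs to the wall or to infinity [12].

**(K2)** There is $\eta>0$ with the following property. Let $u$ solve (3), with $|u|\le1$, in a small ball of radius $r\gg\varepsilon$ that lies in the fluid or is centered on the smooth wall. If the energy in the ball is at most $\eta\pi rL_r$, then $|u|>1/2$ on a concentric ball of comparable radius. See [13,14] for the interior, and [6] and Sec. 5 of [7] for the wall.

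**(K3)** [14,15] For solutions, inside the fluid, $\mu$ is the sum of a smooth density and the mass $|V|$ of a stationary rectifiable one-dimensional varifold. The support of $|V|$ is the limit of the sets $\{|u|\le1/2\}$. Pigati and Stern [15] proved that its density lies in $\{1\}\cup[2,\infty)$ almost everywhere.

**(K4)** [16] A stationary one-dimensional varifold of density at least $1$, if close enough as a measure to a unit-density line in a ball, is a single straight segment of constant density in a smaller ball.

We fix $\delta=\min(\eta/4,1/2)$.

**Lemma 1.** *Consider a limit in a region, possibly including smooth wall, where $u$ solves (3) and $|u|\le1$.*

*(a) On any relatively open set where $|u|\ge1/2$, we have $\mu=|v|^2dx/2\pi$.*

*(b) On $|V|$, we have $A=\tau\otimes\tau$, where $\tau$ is the unit tangent. The same holds if $\mu$ is arc length on a segment lying in the wall.*

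*Proof.* (a) Write $u=fe^{i\varphi}$ locally, so that $\operatorname{div}(f^2\nabla\varphi)=0$. Up to constants, $\tilde\varphi=\varphi/\sqrt{L_s}$ converges weakly in $H^1$ to some $\Phi$ with $\nabla\Phi=v$, while $f\to1$ in $L^2$. Testing the equation with $\chi^2(\tilde\varphi-\Phi)$, for a cutoff $\chi$, shows that $\nabla\tilde\varphi\to v$ strongly. Testing the equation for $f$ with $\chi^2(1-f)$ then gives

$$\int\chi^2\Big(|\nabla f|^2+\frac{(1-f)^2}{(\varepsilon/s)^2}\Big)\le C\int\chi^2(1-f)|\nabla\varphi|^2+C=o(L_s).$$

Only the phase gradient therefore contributes to $\mu$.

(b) This argument is due to Ambrosio and Soner [17]. Magnify about a typical point of the curve. We obtain a line, say the $x_1$ axis, and a constant $A$ with $\int_{\rm line}A:\nabla X=0$ for all $X$ tangent to the wall. Take $X$ to be a cutoff times $x_2\hat x_1$, $x_3\hat x_1$, $x_2\hat x_2$, $x_3\hat x_2$ and $x_3\hat x_3$ in turn. These fields are allowed even if the line lies in the wall $x_3=0$. They show that only $A_{11}$ is nonzero. Then $A\le I$ and $\operatorname{tr}A\ge1$ give $A_{11}=1$. ∎

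The next lemma prevents errors from accumulating as we pass through many scales. A *blow-down* of $\mu$ is a weak limit of the measures $U\mapsto\mu(RU)/R$ as $R\to\infty$, together with the corresponding limit of the stress.

**Lemma 2.** *Consider a limit at a scale $s\to0$ with $b/s$ bounded. Suppose that $|u|\le1$, that $u$ solves (3) outside a fixed rescaled ball, and that $\limsup_{R\to\infty}\mu(B_R)/R\le1+\delta$.*

*(a) Every blow-down has $A\nu=\nu$.*

*(b) Suppose no blow-down is carried by the wall. Then outside a large ball, $\mu$ is arc length on a half-line $\Lambda$ plus the density $|v|^2/2\pi$, which has finite integral there. The direction $m$ of $\Lambda$ has $m_3>0$, and*

$$\lim_{R\to\infty}\frac{\mu(B_R)}R=1,\qquad \lim_{R\to\infty}\,\lim_{\varepsilon\to0}\frac{F(Rs)}{\pi L_s}=m.\tag{7}$$

*Proof.* Move the origin onto the limiting plane. Outside a ball, $v$ is divergence free and tangent to this plane, and it is curl free by (K1). By reflection it is the gradient of a harmonic function in an exterior region. The bound $\int_{B_R}|v|^2=O(R)$ excludes all growing spherical harmonics. Hence $|v|=O(|x|^{-2})$, and $|v|^2$ is integrable at infinity.

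Let $N$, $M$ and $P$ be the distributions in $r=|x|$ of the measures $(\operatorname{tr}A)\mu$, $\mu$ and $(\nu\cdot A\nu)\mu$. Then $N\ge M\ge P$. The limit of (4), with $X=x\phi(|x|)$, gives $(rP)'=N$ for large $r$. Thus

$$rP'=N-P\ge0.$$

So $P$ is a nondecreasing function, with a limit $P_\infty\le1+\delta$. For fixed $k>1$, the mass of $N-P$ on $[R/k,kR]$ is at most $kR\,[P(kR)-P(R/k)]=o(R)$. In a blow-down $\mu_\infty$ we therefore have $N=M=P=P_\infty\,dr$. This gives $\nu\cdot A\nu=1$, and since $A\le I$, it proves (a).

By a diagonal choice, $\mu_\infty$ is itself a limit of rescaled solutions away from the origin, and its field $v$ vanishes. By (K3) and Lemma 1(a), it equals some $|V|$ inside the fluid. By (a) and Lemma 1(b), the tangents of $V$ are radial. Testing stationarity with $X=x\phi(|x|)g(\nu)$ shows that $|V|$ is the product of $dr$ and a measure on directions.

By (K3), this measure consists of atoms with masses in $\{1\}\cup[2,\infty)$. Its total mass is less than $2$, and is nonzero by hypothesis. So $V$ is one ray of unit density.

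The wall now carries at most $\delta$ per unit radius. A ball of radius $\rho$ that is centered on the wall and misses the ray has mass at most $2\delta\rho<\eta\rho$. By (K2) and Lemma 1(a), the wall carries nothing. Every blow-down is thus a single unit ray pointing into the fluid.

It follows that for all large $R$, the rescaled $\mu$ is close to such a ray in the shell $R/2<|x|<2R$. Away from the ray, (K2) and Lemma 1(a) give $\mu=|v|^2dx/2\pi$. Near the ray, (K4) and (K3) give one straight segment of unit density. The segments in overlapping shells join to form $\Lambda$. Lemma 1(b) then gives (7). ∎

## III. Results and Discussion

We first show which vortices cannot be held.

**Theorem 1.** *For any profile $h$ and any $\gamma\in[0,1]$, a vortex pinned at $p_1$ and $p_2$ satisfies $\sin\alpha\le\gamma\sin\beta$ at both ends.*

*Proof.* Put the origin at one pin. By Lemma 1(b), $F(r)/\pi L\to t$ for each fixed small $r$. Letting $r\to0$ in (5) gives $\alpha\le\beta$. This excludes a chord lying in the wall, and settles the case $\gamma=1$. We may now assume $\gamma<1$ and $\alpha>0$.

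By (6) and $F_3\ge0$,

$$F_\parallel(r)/\pi L=t_\parallel+O(r_1)+o(1)\qquad(Cb\le r\le r_1).\tag{8}$$

With (5), this gives $F_3(r)\ge cL$ for $Cb\le r\le r_0$, where $c>0$ and $r_0$ is small and fixed.

Choose $\gamma'\in(\gamma,1)$ and set $s_0=\varepsilon^{1-\gamma'}$, so that $b/s_0\to0$. Let $s$ be the smallest number in $[s_0,r_0]$ such that $\Theta\le1+\delta$ on $[s,r_0]$. Since $\Theta\to1$ locally uniformly on $(0,r_0]$, we have $s\to0$.

The limit $\mu$ at scale $s$ obeys the growth bound of Lemma 2. The lower bound on $F_3$ passes to each blow-down, where by Lemma 2(a) it reads $-\int\zeta'(|x|)\,\nu_3\,d\mu_\infty>0$. No blow-down is carried by the wall, so (7) holds.

We claim that $\mu(B_R)/R$ is nondecreasing. The wall formula for $F_3(r_0)$ gives $\int_{{\rm wall}\cap B_{r_0}}e\,dS\le CL$. On the wall, $|x\cdot n|\le C(b+|x|^2)$. For $X=x\phi(|x|/s)$, the right side of (4) is therefore $o(sL)$. Using $\operatorname{tr}A\ge1$ and $A\le I$, we obtain

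$$\int\phi(|x|)\,d\mu\le\int|x|\,|\phi'(|x|)|\,d\mu$$

for every nonincreasing cutoff $\phi$. This says that $R^{-1}\int\phi(|x|/R)\,d\mu$ is nondecreasing, and the claim follows.

If $s>s_0$ along a subsequence, then $\Theta(s)=1+\delta$. The claim would give $\mu(B_R)\ge(1+\delta)R$ for all $R>1$, contradicting (7). Hence $s=s_0$ and $L_s/L=\gamma'$.

Now (7) and (8), with $r_1\to0$, give $\gamma'm_\parallel=t_\parallel$. Also (7) and (5) give $|m_\parallel|\le\sin\beta$. So $\sin\alpha\le\gamma'\sin\beta$, and we let $\gamma'\downarrow\gamma$. ∎

For round bumps this bound is sharp. Given $\sigma\in[\gamma,1]$, let $m(\sigma)$ be the unit vector with $m_3>0$ and

$$\sigma\,m_\parallel(\sigma)=t_\parallel.\tag{9}$$

**Theorem 2.** *Let the bumps be round, with $\sin\alpha<\gamma\sin\beta$ at both ends. Then there is a vortex pinned at $p_1$ and $p_2$ which, for small $\varepsilon$, is a local minimizer of $E$ in $H^1$.*

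*It belongs to a compact set of such minimizers that is Lyapunov stable under every evolution that is continuous in $H^1$ and does not increase $E$.*

*There is a point on each bump about which the limit at any scale $s\to0$, with $s\ge b$ and $L_s/L\to\sigma$, is the unit ray along $m(\sigma)$.*

*Proof.* **Step 1. The constrained problem.** Since $\sin\alpha/\gamma<\sin\beta$, the cap of the surface $x_3=h(x')$ has a point $\xi$ whose normal is $m(\gamma)$. The cap is strictly concave, so for some $\rho_0\in(0,1)$,

$$(y-\xi)\cdot m(\gamma)<0\quad\text{for }y\text{ on the surface with }0<|y-\xi|\le\rho_0.\tag{10}$$

Let $z_i$ be the corresponding point on the actual bump at $p_i$. Let $d(x)$ be the distance to the wall, and $D(x)$ the distance to the nearer $z_i$.

The rays from $\xi$ along the vectors $m(\sigma)$ leave the surface transversally. They rise, while the surface beneath them only falls. So there are open cones $K_i$ with vertices $z_i$, containing these directions, and constants $q\in(0,1)$ and $r_0<|p_1-p_2|/5$, such that for small $\varepsilon$

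$$d\ge2qD\quad\text{on }K_i\cap B_{r_0}(z_i)\text{ and on the segment }z_1z_2.\tag{11}$$

We keep the vortex away from the wall by limiting the energy in the sets

$$Z_{i,r}=\{d<qD,\ \ r/2<|x-z_i|<2r\}.$$

Put $s_0=\rho_0b/2$. For a small constant $\delta'$, we require

$$E(u;Z_{i,r})\le\delta'\pi rL_r\qquad(i=1,2,\ \ s_0\le r\le\operatorname{diam}\Omega).\tag{12}$$

A second constraint forces a vortex to be present. Let $G$ be a smooth function of the coordinate along the chord, equal to $0$ near $p_1$ and to $1$ near $p_2$. On the support of $\nabla G$, take a smooth $\chi\in[0,1]$ that vanishes where $d\le qD/2$ and equals $1$ where $d\ge3qD/4$. Here $d$ and $D$ refer to the smooth container and the points $p_i$. With $\tilde u=u/\max(1,|u|)$, we require

$$J(u)=\frac1{2\pi}\int j(\tilde u)\cdot\operatorname{curl}(\chi\nabla G)\,dx\ge\frac12.\tag{13}$$

Both constraints are weakly closed in $H^1$ and are preserved by $u\mapsto\tilde u$. Step 2 shows that they can be met. So $E$ has a constrained minimizer, and $|u|\le1$. From now on $u$ is any such minimizer.

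Take $\delta'<q/4$. Suppose a curve of $\Gamma$, in a limit at any scale, ends at a wall point $y$. Suppose also that the distance $r$ from $y$ to the nearer pin lies in the range of (12). The fluid within $qr/4$ of $y$ belongs to $Z_{i,r}$. By (K1) and (12), the curve is too short to leave that ball. We call such a curve *confined*.

**Step 2. The container scale.** Form a closed polygon from the segment $z_1z_2$, a segment from each $z_i$ along the outward normal of $\Omega$, and further sides well outside $\Omega$. Let $\nabla\varphi$ be its Biot–Savart field with circulation $2\pi$. As a trial state take $e^{i\varphi}$, with modulus $\min(1,\text{distance to the polygon}/\varepsilon)$.

In the fluid, $|\nabla\varphi|\le1/\operatorname{dist}(x,z_1z_2)+C/D$. Hence the trial state has energy at most $\pi|p_1-p_2|L+o(L)$. By (11) its energy in $Z_{i,r}$ is $O(r)$, and with the right orientation $J\to1$. It therefore satisfies both constraints.

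Now take the limit of $u$ at scale $1$. Its total mass is at most $|p_1-p_2|$. Confined curves lie where $\chi=0$. Every other curve is closed or has its ends in $\{p_1,p_2\}$.

If none ran from $p_1$ to $p_2$, each of these other curves would have $\int\nabla G\cdot dl\le0$. Then (12) would give

$$\lim J\le\int(1-\chi)|\nabla G|\,d|\Gamma|\le C\delta',$$

contradicting (13) for small $\delta'$. So a curve joins $p_1$ to $p_2$. The mass bound forces both $\mu$ and $\Gamma$ to be the chord with unit density. In particular, (13) has room to spare, as does (12) for $r$ bounded away from zero.

**Step 3. The first scale of possible failure.** Put the origin at one $z_i$ and drop the index. Let $s$ be the smallest number in $[s_0,r_0]$ such that

$$\Theta(r)\le1+\delta\quad\text{and}\quad E(u;Z_r)\le\tfrac12\delta'\pi rL_r\qquad\text{for all }r\in[s,r_0].\tag{14}$$

Step 2 gives $s\to0$. Small variations supported in $2s<|x|<2r_0$ affect only constraints that have room to spare. So $u$ solves (3) in that shell.

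Pass to a subsequence with $L_s/L\to\sigma$ and $b/s\to\lambda<\infty$. If $\lambda>0$, then $\sigma=\gamma$. We will show that the limit $\mu$ at scale $s$ is the unit ray along $m(\sigma)$.

**Step 4. The far field.** For $Cs\le r\le r_0$, consider the loop $\{|x|=r,\ d=qr/2\}$. Balls of radius $qr/8$ about its points lie in $Z_r$. Taking $\delta'<\eta q/16$, we see from (K2) that $|u|>1/2$ near all these loops.

Their winding numbers are therefore equal, and Step 2 shows that the common value is $\pm1$. By Stokes' theorem, the current $\Gamma$ in any limit at these scales passes through the loops with net multiplicity $\pm1$.

In particular, no blow-down of $\mu$ is carried by the wall. Lemma 2 applies, and outside a large ball $\Gamma$ is the half-line $\Lambda$, traversed once.

For fixed $r_1$, Step 2 and Lemma 1(b) give $F(r_1)/\pi L\to t$. Apply (6) between $Rs$ and $r_1$, where $|F|\le CL$ by (14). Letting $\varepsilon\to0$, $R\to\infty$ and $r_1\to0$ gives $\sigma m_\parallel=t_\parallel$. Thus $\Lambda$ has direction $m=m(\sigma)$, and it lies in $K$ at large distances.

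**Step 5. An upper bound on the energy inside.** Let $W$ be a large constant. Let $S(r)$ be the integral of $e/\pi L_s$ over the part of the sphere $|x|=rs$ in the fluid, with weight $1$ in $K$ and weight $W$ outside $K$.

As $\varepsilon\to0$, the average of $S$ over $R<r<2R$ has upper limit at most $1+o(1/R)$. This is because $\Lambda$ has length $R+O(1/R)$ in the shell, and $|v|^2$ is integrable at infinity. Choose $r_\varepsilon\in(R,2R)$ at which $S$ is at most its average, and let $g$ be the trace of $u$ on that sphere. The energy of $g$ outside $K$ is at most $2\pi L_s/W$.

The wall is a Lipschitz graph through the origin, so the fluid misses a fixed cone about $-\hat x_3$. For large $R$ the trace is defined on nearly a hemisphere. Extend it to all directions outside the downward cone by reflecting across its rim, compressing the reflection so that it uses only a collar disjoint from $K$. This multiplies the energy outside $K$ by at most a constant $C_1$.

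Define a comparison state by $U(x)=g(r_\varepsilon s\,x/|x|)$ inside the sphere and $U=u$ outside. In any cone of directions, the energy of $U$ out to a radius $r'\le r_\varepsilon s$ is at most $r'$ times the surface energy of $g$ in that cone. For $W\ge C_1$ this gives

$$E(U;B_{r_\varepsilon s})\le\pi L_s\,r_\varepsilon s\,S(r_\varepsilon).$$

By (11), $Z_{r'}$ misses $K$ inside the sphere. The part of $Z_{r'}$ inside the sphere therefore carries energy at most $4C_1\pi r'L_s/W$. For $r'\ge s_0$ we have $L_{r'}\ge\gamma L_s/2$, so a large $W$ makes this less than $\frac12\delta'\pi r'L_{r'}$.

If $Z_{r'}$ extends outside the sphere, then $r'>s$, and its outer part is controlled by (14) or Step 2. The constraints at the other pin are unchanged or have room to spare, and $J$ is unchanged. Hence $U$ is admissible.

Minimality of $u$ now yields a sequence of radii $r\to\infty$ along which

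$$\mu(B_r)\le r+o(1).\tag{15}$$

**Step 6. Rigidity.** Follow the curve of $\Gamma$ that contains $\Lambda$ inward. It has finite length in bounded sets and cannot return to infinity, so it ends at a wall point $y$. It is not confined. Hence either $y=0$, or $\lambda>0$ and $|y|<\rho_0\lambda$. By (10), $y\cdot m\le0$, with equality only for $y=0$.

Orient the curve outward, with unit tangent $\tau$, and let $\mu'\ge0$ be $\mu$ minus arc length on the curve. The point where $\Lambda$ crosses $|x|=r$ has component $r-O(1/r)$ along $m$. Therefore

$$\mu(B_r)=r-O(1/r)+(-y\cdot m)+\int_{{\rm curve}\cap B_r}(1-\tau\cdot m)\,dl+\mu'(B_r).$$

The last three terms are nonnegative and nondecreasing in $r$. By (15) all three vanish. So $\mu$ is exactly the unit ray from the origin along $m(\sigma)$.

Consequently $\Theta(s)\to1$, and by (11), $E(u;Z_s)=o(sL_s)$. Both inequalities in (14) are then strict at $r=s$. By continuity in $r$, this is possible only if $s=s_0$.

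The same holds at the other pin, so every constraint has room to spare. Thus $u$ is an unconstrained local minimizer and solves (3) everywhere. Step 2 shows that it is pinned. Steps 4–6 now apply at any scale $s\to0$ with $s\ge b$, which proves the statement about rays.

Finally, fix a small $\varepsilon$. Minimizing sequences converge strongly in $H^1$ along subsequences, so the constrained minimizers form a compact set. We have shown that this set lies in the interior of the admissible class. At any small positive distance from it, the energy therefore exceeds the minimum by a positive amount. A continuous evolution that starts close enough and does not raise $E$ cannot cross this barrier. ∎

In a cylinder, the horizontal projection of the chord makes an angle $(\pi-\theta)/2$ with the radius at each end. Hence $\cos\alpha=\sin(\theta/2)\cos\psi$, and the two theorems give the boundary (2). The extreme angles of the stable region are

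$$\theta_{\min}=2\arccos(\gamma\sin\beta),\qquad \psi_{\max}=\arcsin(\gamma\sin\beta).$$

This proves the preference for wide, nearly horizontal vortices reported in [3], and shows how far it depends on the pin. The exclusion of vertical lines holds for every profile. The extent of the stable region depends on both size and slope, and fills the whole range of angles as $\gamma\sin\beta\to1$. The proof of Theorem 1 uses only a neighborhood of the pin, so a wire or other vortices elsewhere in the cell cannot relax the bound.

Zieve and Donev used $a=1.3\times10^{-8}$ cm, $b\approx3\ \mu$m and $R_c=0.01$ cm, giving $\gamma\approx0.74$. For steep bumps the right side of (2) is then $0.67$. Their two illustrated cases fall on the predicted sides:

| $\theta$ | $\psi$ | Left side of (2) | Behavior in [3] |
|---|---|---|---|
| $0.85\pi$ | $0.25\pi$ | 0.69 | stable |
| $0.8\pi$ | $0.27\pi$ | 0.63 | unstable |

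For horizontal vortices, however, (2) gives $\theta_{\min}\approx0.47\pi$, while their threshold is near $0.67\pi$. Their cell has $L\approx14$, and our theorems give no rate of convergence, so the agreement in the table should not be overinterpreted.

In physical units, the largest tangential force a bump can sustain is $(\rho_s\kappa^2/4\pi)\ln(b/a)\sin\beta$, where $\rho_s$ is the superfluid density and $\kappa$ the circulation quantum. Suppose two such forces, with $\beta\to\pi/2$, balance the Magnus force across a channel of width $H$. The result is Schwarz's depinning velocity $(\kappa/2\pi H)\ln(b/a)$ [1]. This last step is heuristic, since we have not treated an imposed flow.

We have not settled the case of equality in (1), bumps with overhangs, or walls at which the order parameter vanishes. The correction of order $1/L$ to (2) is the natural next step toward a quantitative comparison with simulations and experiments.

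## References

1. K. W. Schwarz, Phys. Rev. B **31**, 5782 (1985).
2. K. W. Schwarz, Phys. Rev. B **47**, 12030 (1993); T. Nakagawa, M. Tsubota, K. Gunther and Y. Lee, arXiv:2308.11942.
3. R. J. Zieve and L. A. K. Donev, arXiv:cond-mat/0006078.
4. D. J. Bacon, U. F. Kocks and R. O. Scattergood, Philos. Mag. **28**, 1241 (1973).
5. S. Jimbo and Y. Morita, Nonlinear Anal. **22**, 753 (1994).
6. D. Chiron, Commun. Contemp. Math. **7**, 597 (2005).
7. D. R. Cheng, arXiv:1801.03987.
8. J. A. Montero, P. Sternberg and W. P. Ziemer, Comm. Pure Appl. Math. **57**, 99 (2004).
9. R. V. Kohn and P. Sternberg, Proc. Roy. Soc. Edinburgh A **111**, 69 (1989).
10. R. L. Jerrard and H. M. Soner, Calc. Var. Partial Differential Equations **14**, 151 (2002).
11. G. Alberti, S. Baldo and G. Orlandi, Indiana Univ. Math. J. **54**, 1411 (2005).
12. H. Federer, *Geometric Measure Theory* (Springer, 1969), Sec. 4.2.25.
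13. F.-H. Lin and T. Rivière, Comm. Pure Appl. Math. **54**, 206 (2001).
14. F. Bethuel, H. Brezis and G. Orlandi, J. Funct. Anal. **186**, 432 (2001).
15. A. Pigati and D. Stern, Ars Inveniendi Analytica, Paper No. 3 (2023); arXiv:2204.06491.
16. W. K. Allard, Ann. of Math. **95**, 417 (1972).
17. L. Ambrosio and H. M. Soner, Ann. Scuola Norm. Sup. Pisa Cl. Sci. **25**, 27 (1997).
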